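\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\area{\operatorname{area}}
\def\ehd{\operatorname{edim}_{\mathrm{hyp}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{la}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[Conformal rigidity of the escaping set]{Conformal rigidity of the escaping set and the Hausdorff dimension of Julia sets in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ and $g$ be topologically equivalent transcendental entire functions with finitely many singular values. We show that they are conjugate near infinity by a map which is conformal at all escaping points outside a set whose Hausdorff dimension is at most the eventual hyperbolic dimension of $g$. This bound is attained unless the conjugacy is affine. It follows that the dimension of the escaping set is the maximum of the eventual hyperbolic dimension and a topological invariant, and that the same invariant governs the dimension of the Julia set.
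\end{abstract}
\maketitle

\section{Introduction and main results}

Let $g$ be a transcendental entire function. Its \emph{Julia set} $J(g)$ consists of the points near which the iterates $g^n$ do not form a normal family, and its \emph{escaping set} is $I(g)=\{z:g^n(z)\to\infty\}$. Let $S(g)$ be the closure of the set of critical and finite asymptotic values. Then $g$ belongs to the \emph{Eremenko--Lyubich class} $\cB$ if $S(g)$ is bounded, and to the \emph{Speiser class} $\cS$ if $S(g)$ is finite. We write $\dim$ for Hausdorff dimension.

For $g\in\cB$ we have $I(g)\subset J(g)$ by \cite{EL}, and many results on $\dim J(g)$ are proved by estimating $\dim I(g)$. McMullen \cite{McM87} showed in this way that both dimensions equal $2$ for $\lambda e^z$. Bara\'nski \cite{Bar} and Schubert \cite{Sch} extended this to all functions of finite order in $\cB$. Bergweiler, Karpi\'nska and Stallard \cite{BKS} proved that $\dim I(g)\ge1+1/q$ if $g\in\cB$ and
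\begin{equation}\label{growth}
\limsup_{r\to\infty}\frac{\log\log\log M(r,g)}{\log\log r}\le q,
\end{equation}
where $M(r,g)$ is the maximum modulus. Every number in $[1,2]$ occurs as $\dim I(g)$ in the class $\cB$ \cite{RS} and, by recent work of Fu and Su \cite{FS}, in the class $\cS$; see also \cite{AB}.

Two entire functions $f$ and $g$ are \emph{topologically equivalent} if
\begin{equation}\label{equiv}
f\circ\psi=\varphi\circ g
\end{equation}
for orientation-preserving homeomorphisms $\varphi,\psi$ of $\C$. They are \emph{quasiconformally} or \emph{affinely equivalent} if $\varphi$ and $\psi$ can be chosen of that kind. In $\cS$ the first two notions coincide, and the equivalence class $M_g$ of $g$ is the natural finite-dimensional parameter space \cite{EL}.

Condition \eqref{growth} is invariant under quasiconformal equivalence. The question whether $\dim I(g)$ is invariant too was raised in \cite[Section~5]{BKS} and \cite[Question~1.7]{RS}. Rempe and Stallard \cite{RS} proved invariance under affine equivalence, while Aspenberg and Cui \cite{AC} showed that quasiconformal invariance fails for meromorphic functions. Our aim is to determine how much of the geometry of the escaping set is fixed by the topology of a function in $\cS$.

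Put
\begin{align*}
J_R(g)&=\{z:|g^n(z)|\ge R\text{ for all }n\ge0\},\\
I_R(g)&=\{z\in I(g):|g^n(z)|>R\text{ for all }n\ge0\}.
\end{align*}
Every escaping orbit eventually enters $I_R(g)$. Rempe \cite{Rem} proved that quasiconformally equivalent functions in $\cB$ are conjugate on $J_R(g)$, for large $R$, by a quasiconformal map whose dilatation vanishes almost everywhere on $I_R(g)$. The last statement has no content when $I(g)$ has zero area, as it does for $\lambda e^z$, and quasiconformal maps may change dimensions below $2$.

We show that in $\cS$ the conjugacy is far more regular. What is left over is measured by the \emph{eventual hyperbolic dimension} of DeZotti and Rempe-Gillen \cite{DR}, which for $g\in\cB$ can be written as
\[
\ehd(g)=\lim_{R\to\infty}\dim\{z\in J_R(g):\text{the orbit of $z$ is bounded}\}.
\]
It is at least $1$, and it equals $1$ for exponential maps and many other classical functions \cite{DR}. We call a map \emph{conformal at} $z$ if it has a non-zero complex derivative there.

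\begin{thm}\label{thm1}
Let $f,g\in\cS$ be topologically equivalent. Then there exist $R>0$ and a quasiconformal map $\theta:\C\to\C$ such that $\theta\circ g=f\circ\theta$ on $J_R(g)$ and the following hold.

\textup{(a)} There is a set $N$ with $\dim N\le\ehd(g)$ such that for each $z\in I_R(g)\setminus N$ there are $\theta'(z)\ne0$ and $\alpha>0$ with
\begin{equation}\label{c1a}
\theta(z+t)=\theta(z)+\theta'(z)t+O(|t|^{1+\alpha})\quad\text{as }t\to0.
\end{equation}

\textup{(b)} Either $\theta$ agrees on $J_{R'}(g)$, for some $R'$, with an affine map conjugating $g$ to $f$, or the set of points of $I_R(g)$ at which $\theta$ is not conformal has dimension exactly $\ehd(g)$.
\end{thm}

This appears to be new even for two different maps $\lambda e^z$ and $\mu e^z$. Their escaping sets have dimension $2$, and the conjugacy between them fails to be conformal on a subset of dimension exactly $1$.

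Theorem~\ref{thm1} shows how the dimensions of escaping and Julia sets depend on the parameter.

\begin{thm}\label{thm2}
Let $g\in\cS$ and put $d_0=\inf_{f\in M_g}\dim I(f)$. Then, for every $f\in M_g$,
\begin{align*}
\dim I(f)&=\max\{d_0,\ \ehd(f)\},\\
\dim J(f)&=\max\{d_0,\ \dim(J(f)\setminus I(f))\}.
\end{align*}
\end{thm}

Thus the dimension of the escaping set is a topological invariant except where it is already reached, in the limit, by compact repellers. If $f$ is hyperbolic, then $J(f)\setminus I(f)$ is the radial Julia set, whose dimension is the hyperbolic dimension \cite{Rem2}. So in this case $\dim J(f)$ is the larger of $d_0$ and the hyperbolic dimension.

We also obtain invariance of Hausdorff measures, and a positive answer to the question of \cite{BKS} on an explicit part of parameter space.

\begin{cor}\label{cor}
Let $f,g\in\cS$ satisfy \eqref{equiv}.

\textup{(a)} Let $h$ be a gauge function such that $h(t)=O(t^d)$ as $t\to0$, for some $d>\max\{\ehd(f),\ehd(g)\}$. Then the Hausdorff $h$-measure of $I(f)$ is zero, or $\sigma$-finite, if and only if the same is true for $I(g)$.

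\textup{(b)} If $\ehd(g)<\dim I(g)$ and $\varphi$ is $K$-quasiconformal, where
\[
K\left(\frac1{\dim I(g)}-\frac12\right)\le\frac1{\ehd(g)}-\frac12,
\]
then $\dim I(f)=\dim I(g)$.
\end{cor}

Part (b) of Theorem~\ref{thm1} rests on the fact that a function in $\cS$ is determined by the marked multipliers of its cycles near infinity.

\begin{thm}\label{thm3}
Let $f,g,\theta$ be as in Theorem~\ref{thm1}. Suppose that, for some $R_1\ge R$, we have $(f^m)'(\theta(p))=(g^m)'(p)$ whenever $p\in J_{R_1}(g)$ and $g^m(p)=p$. Then $\theta$ agrees on $J_{R'}(g)$, for some $R'$, with an affine map conjugating $g$ to $f$.
\end{thm}

The map $\psi$ in \eqref{equiv} need not be close to conformal near infinity; Bishop \cite{Bis} showed that it may even change the order of a function in $\cS$. We therefore argue dynamically. Since $S(g)$ is finite, the dilatation of $\varphi$ can be moved into a compact set which avoids $S(g)$. In Section~4 we modify Rempe's construction so that the dilatation of $\theta$ lives on iterated preimages of such a set. If these preimages fill a substantial part of a small disk, then that disk contributes to a Poincar\'e series. We show in Section~3 that this series converges above $\ehd(g)$, and deduce in Section~5 that most escaping points are \emph{deep points} in the sense of McMullen \cite{McM96}. Section~6 contains the proofs of Theorem~\ref{thm3} and Theorem~\ref{thm1}(b).

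A comparable separation of conical and escaping points occurs in the work of Bishop and Jones \cite{BJ} on compact deformations of Fuchsian groups. The use of multipliers in Section~6 follows Sullivan's approach to non-linear repellers; see \cite{Sul,PU}. The inequality $\ehd(g)\le\dim I(g)$ is stated without proof in \cite{DR}; we prove it in a form that we need in Section~6.

\section{Preliminary lemmas}

We write $D(z,r)$ for the open disk of radius $r$ about $z$, and $a\asymp b$ if $a/b$ lies between two positive constants. The first lemma is \cite[Theorem~2.25]{McM96}. That the derivative is non-zero follows from the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter~V, Theorem~6.1]{LV}.

\begin{la}\label{deep}
Let $\theta:\C\to\C$ be quasiconformal and let $E$ be measurable. Suppose that $\overline\partial\theta=0$ almost everywhere outside $E$ in a neighbourhood of $z$, and that $\area(E\cap D(z,r))=O(r^{2+\eta})$ as $r\to0$, for some $\eta>0$. Then \eqref{c1a} holds with $\theta'(z)\ne0$ and $\alpha>0$.
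\end{la}

\begin{la}\label{normal}
Let $f,g\in\cS$ be topologically equivalent. Then $\varphi$ and $\psi$ in \eqref{equiv} can be chosen quasiconformal, with $\varphi$ conformal near $\infty$ and near the closure of a Jordan domain containing $S(g)$ and $g(0)$.
\end{la}

\begin{proof}
Put $V=S(g)\cup\{g(0)\}$. An isotopy of $\varphi$ relative to $V$ lifts to an isotopy of $\psi$ preserving \eqref{equiv}; see \cite[Section~3]{EL}. Moreover, $\psi$ is quasiconformal if $\varphi$ is. We may thus assume that $\varphi$ is a diffeomorphism.

Let $\gamma$ be an analytic arc containing $V$. Approximate $\varphi|_\gamma$ in $C^1$ by a polynomial $P$ with $P=\varphi$ on $V$. Then $P$ is univalent near $\gamma$, and after an isotopy relative to $V$ we have $\varphi=P$ on $\gamma$. Choose a diffeomorphism $\varphi_1$ of $\C$ which equals $P$ near $\gamma$ and the identity near $\infty$. Then $\varphi_1^{-1}\circ\varphi$ fixes $\gamma$ pointwise. By Alexander's trick it is isotopic to the identity relative to $\gamma$, so we may replace $\varphi$ by $\varphi_1$.
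\end{proof}

We next set up the logarithmic change of variable of \cite{EL}, using a Jordan domain in place of a round disk. Let $g\in\cB$, let $U$ be a Jordan domain containing $S(g)$ and $g(0)$, and let $H=\{w:\re w>0\}$. Composing $\exp$ with an exterior Riemann map gives a $2\pi i$-periodic universal covering $\Pi:H\to\C\setminus\overline U$. It satisfies $\Pi(w)\sim ce^w$ and $\Pi'(w)\sim\Pi(w)$ as $\re w\to\infty$.

For each component $T$ of $g^{-1}(\C\setminus\overline U)$ there is a conformal map $G_T:T\to H$ with $\Pi\circ G_T=g$. We have $G_T^{-1}(w)\to\infty$ if $w\to\infty$ with $\re w$ bounded away from $0$. Since $0\notin T$, Koebe's $\frac14$-theorem gives
\begin{equation}\label{EL0}
|\zeta G_T'(\zeta)|\ge\tfrac14\re G_T(\zeta)\quad\text{for }\zeta\in T.
\end{equation}
Put $F=G_T\circ\Pi$ on $\Pi^{-1}(T)$. Then $F$ is $2\pi i$-periodic, $\Pi\circ F=g\circ\Pi$, and there is $Y_0\ge100$ such that
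\begin{equation}\label{EL}
|F'(z)|\ge\tfrac15\re F(z)\quad\text{if }\re z\ge Y_0.
\end{equation}

By a \emph{branch of order} $n\ge1$ we mean a map $B(w)=B_0(w+2\pi ik)$, where $k\in\Z$ and $B_0$ is a holomorphic branch of $F^{-n}$. It is \emph{$Y$-high} at $w$ if $\re F^j(B(w))\ge Y$ for $0\le j<n$. Branches are univalent, compositions of branches are branches, and $\Pi$ projects them to branches of $g^{-n}$. For a convex domain $W\subset H$, let $\ell(W)$ be the supremum of $\int_\sigma|dw|/\re w$ over the line segments $\sigma\subset W$.

\begin{la}\label{pull}
Let $Y\ge2Y_0$ and let $B$ be a branch which is $Y$-high at $w_0$. Let $W\subset H$ be a convex domain with $w_0\in W$ and $\ell(W)\le Y/10$. Then $B$ extends to $W$, it is $(Y-5\ell(W))$-high there, and $\diam B(W)\le5\ell(W)$.
\end{la}

\begin{proof}
By \eqref{EL}, the first lift of a segment starting at $w_0$ has length at most $5\ell(W)\le Y/2$. So it stays in the region where \eqref{EL} applies. Each further lift at least halves the length. The monodromy theorem gives the extension, and the same length bound then applies to all segments in $W$.
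\end{proof}

We shall often use the squares
\[
Q(X)=\{w:|\re w-X|\le X/2,\ |\im w|\le X/2\}.
\]
The concentric open square of side $3X/2$ has $\ell<9$. Hence a branch that is $Y$-high at one point of $Q(X)$, where $Y\ge2Y_0$, extends to this larger square. Its image has diameter less than $45$. By Koebe's theorem, its distortion on $Q(X)$ is bounded by an absolute constant.

\begin{la}\label{transport}
If $X$ and $\re w$ are sufficiently large, then there is a branch $B$ which is $X$-high at $w$ and satisfies $|B(w)-X|\le5$. If $X\ge\frac12\re w$, then $B$ can be chosen of order $1$.
\end{la}

\begin{proof}
Fix $T$ and put $\zeta_k=G_T^{-1}(w+2\pi ik)$. Then $\zeta_k\to\infty$ as $k\to\infty$. By \eqref{EL0}, consecutive values of $\log|\zeta_k|$ differ by at most $8\pi/\re w$, and $\log|\zeta_k|\le C+4\log\re w$ if $|\im w+2\pi k|\le\pi$. Hence, for every $X'\ge\frac12\re w$, some $\zeta_k$ has a $\Pi$-preimage $z$ with $X'\le\re z\le X'+1$ and $|\im z|\le\pi$. Apply this with $X'=\max\{X,\frac12\re w\}$ and repeat, with $z$ in place of $w$, until $X'=X$.
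\end{proof}

A fixed point of a branch projects to a periodic point of $g$, and every cycle of $g$ sufficiently close to $\infty$ arises in this way.

\begin{la}\label{periodic}
Let $Y$ be sufficiently large.

\textup{(a)} Some branch of order $1$ has a fixed point at which it is $Y$-high.

\textup{(b)} Let $B$ be a branch which fixes $\hat p$ and is $Y$-high there. Then the points $B^k(\hat p+2\pi i)$ are different from $\hat p$ and tend to $\hat p$. Moreover, every bounded convex domain $W$ with $\overline W\subset H$ is mapped into any prescribed neighbourhood of $\hat p$ by a branch which is $(Y-50)$-high on $W$.
\end{la}

\begin{proof}
For (a), apply Lemma~\ref{trans<br>port} with $w=X=Y+50$. The resulting branch is a contraction of $Q(X)$ into itself.

For (b) we may assume that $|\im\hat p|\le\pi$. Then $B$ is an injective contraction of $Q(\re\hat p)$ into itself, which gives the first claim. For large $k$ there is a branch of $F^{-1}$ on $W+2\pi ik$ whose image has diameter at most $5\ell(W)$ and lies arbitrarily far to the right. Lemmas~\ref{transport} and~\ref{pull} take this image into $Q(\re\hat p)$. Now apply $B$ repeatedly.
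\end{proof}

\section{Admissible exponents}

In this section we characterise $\ehd(g)$ by means of a Poincar\'e series. If a branch $B$ is considered on a square $Q$, we write $|B|=\inf_Q|B'|$.

\begin{defin}
Let $d>0$ and $Y\ge2Y_0$. A \emph{$(d,Y)$-system} consists of a square $Q=Q(X)$, where $X\ge Y$, and finitely many branches $B_i$ which are $Y$-high on $Q$, map $Q$ onto pairwise disjoint subsets of $Q$, and satisfy $\sum_i|B_i|^d\ge2$. We call $d$ \emph{admissible} if $(d,Y)$-systems exist for all large $Y$.
\end{defin}

\begin{la}\label{cantor}
Let $Y_j\ge2Y_0$ and $Y_j\to\infty$. For each $j\ge1$, let a $(d,Y_j)$-system on a square $Q_j$ be given, and let $C_j:Q_{j+1}\to Q_j$ be a $Y_j$-high branch. Consider all infinite compositions consisting, from left to right, of $m_1$ branches of the first system, then $C_1$, then $m_2$ branches of the second system, then $C_2$, and so on. For suitable $m_j$, their limit set $\Gamma$ satisfies $\dim\Gamma\ge d$, and $\Pi(\Gamma)\subset I(g)$.

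In particular, if $d$ is admissible, then $\dim I(g)\ge d$ and $\ehd(g)\ge d$.
\end{la}

\begin{proof}
It is clear that $\re F^n\to\infty$ on $\Gamma$. Choose $\gamma_j\in(0,1]$ so that the images of the branches of the $j$th system are at distance at least $\gamma_j$ from each other. Choose $m_j$ with
\[
2^{m_j}\ge(\gamma_{j+1}|C_j|)^{-d}.
\]
Give each branch $B$ of a system the probability $|B|^d/\sum_i|B_i|^d\le\frac12|B|^d$. Let $\nu$ be the resulting measure on $\Gamma$; it has no atoms.

Let $A$ be a finite initial composition whose next factor is taken from the $j$th system. The choice of the $m_i$ gives
\[
\nu(A(Q_j))\le\gamma_1^{-d}(\gamma_j|A|)^d.
\]
By Koebe's theorem, the images under $A$ of two different pieces of the $j$th system are at distance at least $c\gamma_j|A|$, where $c>0$ is absolute. Any subset $Z$ of $\Gamma$ with at least two points lies in some $A(Q_j)$ and meets two of these images. Hence $\nu(Z)\le(c\gamma_1)^{-d}(\diam Z)^d$, and so $\dim\Gamma\ge d$.

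If $d$ is admissible, suitable branches $C_j$ are provided by Lemma~\ref{transport}, so $\dim I(g)\ge d$. The same argument shows that the limit set of a single $(d,Y)$-system has dimension at least $d$. The orbits of its points have real parts which are bounded and at least $Y$. Hence $\ehd(g)\ge d$.
\end{proof}

For $X\ge Y$ and a bounded set $\Omega$, put
\[
\cP(d,X,Y,\Omega)=\sum_B|B'(X)|^d,
\]
where the sum is over all germs of branches at $X$, of any order, that are $Y$-high at $X$ and satisfy $B(X)\in\Omega$.

\begin{la}\label{series}
\textup{(a)} If $d>\ehd(g)$ and $Y$ is sufficiently large, then $\cP(d,X,Y,\Omega)$ is finite for all $X\ge Y$ and all bounded $\Omega$.

\textup{(b)} If $0<d<\ehd(g)$, then $d$ is admissible. In particular, $\dim I(g)\ge\ehd(g)$.
\end{la}

\begin{proof}
We first show that if $Y$ is large, $\cP(d,X,Y,\Omega)=\infty$ and $0<d'<d$, then there is a $(d',Y-50)$-system.

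We may assume that $\Omega$ is a unit square. Composing all branches with a single branch given by Lemma~\ref{transport}, we may then replace $\Omega$ by $D(X,10)$. Branches of order $n$ satisfy $|B'(X)|\le2^{-n}$. Hence the sums of $|B'(X)|^{d'}$ over the branches of order $n$ are unbounded as $n$ varies. So we can find finitely many branches $B(w)=B_0(w+2\pi ik)$ of one order $n$, with all the $k$ congruent modulo $\lceil X\rceil$, for which $\sum|B'(X)|^{d'}$ is as large as we please.

These branches map $Q(X)$ into itself and are $(Y-50)$-high there. If two of the images have a common point, then applying $F^n$ shows that the values of $k$ agree. The two branches then agree at a point and thus coincide. So the images are disjoint, and Koebe's theorem shows that we have a $(d',Y-50)$-system.

Part (a) follows from this and Lemma~\ref{cantor}, on taking $\ehd(g)<d'<d$.

For (b), let $d<d_1<\ehd(g)$ and let $Y$ be large. There are $Y'$ and a bounded set $Z$ with $\dim Z>d_1$ such that $Y\le\re F^n\le Y'$ on $Z$ for all $n\ge0$. For each $n$, the set $Z$ is covered by sets $B(D(X,4))$, where $X\in[Y,Y'+1]$ is an integer and $B$ is a $(Y-1)$-high branch of order $n$. Their diameters are comparable to $|B'(X)|\le2^{-n}$. As $\dim Z>d_1$, the series $\cP(d_1,X,Y-1,\Omega)$ diverges for one of these finitely many $X$ and some bounded $\Omega$. Thus there is a $(d,Y-51)$-system.
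\end{proof}

\section{The conjugacy}

The following construction is that of Rempe \cite{Rem}, with one change. We move not only $J_R(g)$, but also all points whose orbits drop from $\{|z|\ge R\}$ directly into a neighbourhood of $S(g)$. This gives control over the support of the dilatation. For large $|w|$, branches of $g^{-1}$ or $f^{-1}$ at $w$ are understood to be defined on $D(w,|w|/2)$.

\begin{la}\label{conj}
Let $f,g\in\cB$ satisfy \eqref{equiv} with a $K$-quasiconformal map $\varphi$. Let $K'>K$ and let $U'$ be a Jordan domain containing $S(g)$. For all large $R$ there is a $K'$-quasiconformal map $\theta:\C\to\C$ with the following properties.

\textup{(i)} $\theta\circ g=f\circ\theta$ on $J_R(g)$.

\textup{(ii)} There is $\delta>0$ for which the following holds. Let $z,z'\in J_R(g)$ with $|g(z')/g(z)-1|\le\delta$. If the branch of $g^{-1}$ taking $g(z)$ to $z$ takes $g(z')$ to $z'$, then the branch of $f^{-1}$ taking $\theta(g(z))$ to $\theta(z)$ takes $\theta(g(z'))$ to $\theta(z')$.

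\textup{(iii)} There is $\tilde R$ such that if $w\in J_R(g)$, $f(\zeta)=\theta(w)$ and $|\zeta|\ge\tilde R$, then $\zeta=\theta(z)$ for some $z\in J_R(g)$ with $g(z)=w$.

\textup{(iv)} Let $E$ be the set of points with $|z|\ge R$ whose orbit enters $D(0,R)$ and does so for the first time at a point outside $\overline{U'}$. If $\varphi$ is conformal near $\overline{U'}$ and near $\infty$, then $\overline\partial\theta=0$ almost everywhere in $\{|z|\ge R\}\setminus E$.
\end{la}

\begin{proof}
Let $\mu$ be the complex dilatation of $\varphi$, so that $\psi$ has dilatation $g^*\mu$. Choose $1<\rho<1/\|\mu\|_\infty$ with $(\rho+1)/(\rho-1)\le K'$. For $|\lambda|<1/\|\mu\|_\infty$ let $\varphi_\lambda$ and $\psi_\lambda$ be quasiconformal maps with dilatations $\lambda\mu$ and $\lambda g^*\mu$. Composing the normalised solutions with suitable affine maps, we can arrange that they depend holomorphically on $\lambda$, that $\varphi_0=\psi_0=\mathrm{id}$, and that $\varphi_1=\varphi$ and $\psi_1=\psi$. The entire functions $f_\lambda=\varphi_\lambda\circ g\circ\psi_\lambda^{-1}$ depend holomorphically on $\lambda$, with $f_0=g$ and $f_1=f$.

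From now on let $|\lambda|<\rho$. Suppose that $w(\lambda)$ is holomorphic, that it avoids $S(f_\lambda)=\varphi_\lambda(S(g))$, and that $w(0)=g(z)$. By the covering property there is a unique holomorphic function $z(\lambda)$ with $z(0)=z$ and $f_\lambda(z(\lambda))=w(\lambda)$. We call it the \emph{lift} of $w(\lambda)$ at $z$.

Logarithms of quotients will be continuous in $\lambda$ and zero at $\lambda=0$. Quasiconformal maps are H\"older continuous at $\infty$. Together with the Borel--Carath\'eodory inequality on a slightly larger $\lambda$-disk, this gives $C\ge1$ such that, for large $|z|$,
\begin{equation}\label{holder}
\log|\psi_\lambda(z)|\ge C^{-1}\log|z|,\qquad
\left|\log\frac{\psi_\lambda(z)}z\right|\le C\log|z|,
\end{equation}
and likewise for $\varphi_\lambda$. Next, apply \eqref{EL0} to $f_\lambda$ and a fixed large disk. It shows that if a curve $\sigma$ lies sufficiently near $\infty$, then each of its preimage curves $\sigma'$ under $f_\lambda$ satisfies
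\begin{equation}\label{length}
\int_{\sigma'}\frac{|dz|}{|z|}\le8\int_\sigma\frac{|dw|}{|w|\log|w|}.
\end{equation}
Put $C_1=48C^2$. Let $R$ be large; in particular, $\overline{U'}\subset D(0,R)$ and $\log R\ge2CC_1$. Define
\[
Z_0=\{z:|z|\ge R\},\qquad Z_{n+1}=\{z\in Z_0:g(z)\in\overline{U'}\cup Z_n\}.
\]
These sets decrease, and their intersection is $Z_0\setminus E$.

We define maps $\theta_n^\lambda$ on $\overline{U'}\cup Z_n$. On $\overline{U'}$ they all equal $\varphi_\lambda$, and $\theta_0^\lambda=\varphi_\lambda$ on $Z_0$. For $z\in Z_{n+1}$, put $\theta_{n+1}^\lambda(z)=\psi_\lambda(z)$ if $g(z)\in\overline{U'}$. Otherwise let $\theta_{n+1}^\lambda(z)$ be the lift of $\theta_n^\lambda(g(z))$ at $z$. We claim that
\begin{equation}\label{apriori}
\left|\log\frac{\theta_n^\lambda(z)}{\psi_\lambda(z)}\right|\le C_1\quad\text{for }z\in Z_n,\ n\ge1.
\end{equation}
This also ensures that the lifts exist and that $\theta_n^\lambda(Z_n)$ is disjoint from $\varphi_\lambda(\overline{U'})$.

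We have $\theta_1^\lambda=\psi_\lambda$ on $Z_1$. Suppose that \eqref{apriori} holds for $n$, and let $w=g(z)\in Z_n$. By \eqref{holder}, the logarithms of $\varphi_\lambda(w)$ and $\theta_n^\lambda(w)$ have real parts at least $(2C)^{-1}\log|w|$ and differ by at most $3C\log|w|$. Let $\sigma$ be the exponential of the segment joining them. The integral on the right of \eqref{length} is then at most $6C^2$. By continuity in $\lambda$, the preimage of $\sigma$ starting at $\psi_\lambda(z)$ ends at $\theta_{n+1}^\lambda(z)$. This proves \eqref{apriori} for $n+1$.

Each $\theta_n^\lambda$ is injective. Indeed, let $z,z'\in Z_{n+1}$ satisfy $\theta_{n+1}^\lambda(z)=\theta_{n+1}^\lambda(z')$. Applying $f_\lambda$ and induction gives $g(z)=g(z')$. If this value lies in $\overline{U'}$, then $\psi_\lambda(z)=\psi_\lambda(z')$. If not, two lifts of one function agree at $\lambda$, and hence at $0$. In both cases $z=z'$.

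Thus $\theta_n^\lambda$ is a holomorphic motion. By S\l odkowski's theorem \cite{Slo} it extends to a holomorphic motion of $\C$, and the extensions are $K'$-quasiconformal for $|\lambda|\le1$. They form a normal family, since they equal $\varphi_\lambda$ on $U'$. Let $\theta$ be a limit of a subsequence of $(\theta_n^1)$.

By \eqref{length}, the supremum of $|\log(\theta_{n+1}^\lambda/\theta_n^\lambda)|$ over $J_R(g)$ is at least halved when $n\ge1$ increases by $1$. So on $J_R(g)$ the whole sequence converges to a limit $\theta^\lambda$, and $\theta^\lambda(z)$ is the lift of $\theta^\lambda(g(z))$ at $z$. This gives (i).

By quasisymmetry there is $\delta>0$ such that $|w|\ge R$ and $|w'/w-1|\le\delta$ imply $|\theta_n^\lambda(w')/\theta_n^\lambda(w)-1|\le\frac14$ for all $n$ and all $\lambda\in[0,1]$. In the situation of (ii), apply to $\theta^\lambda(g(z'))$ the branch of $f_\lambda^{-1}$ taking $\theta^\lambda(g(z))$ to $\theta^\lambda(z)$. The result is continuous for $\lambda\in[0,1]$ and equals $z'$ at $\lambda=0$. Hence it is $\theta^\lambda(z')$, which proves (ii).

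For (iii), take the lift of $\theta^\lambda(w)$ which has the value $\zeta$ at $\lambda=1$, and let $z$ be its value at $0$. The induction step for \eqref{apriori} did not use that $|z|\ge R$, so it gives $|\psi(z)|\ge e^{-C_1}|\zeta|$. If $\tilde R$ is large, then $|z|\ge R$. Hence $z\in J_R(g)$ and $\theta(z)=\zeta$.

Finally, under the hypothesis of (iv), $\varphi$ is conformal near $Z_0$ if $R$ is large, and $\psi$ is conformal near $g^{-1}(\overline{U'})$. By induction, $\theta_n^1|_{Z_n}$ agrees near each of its points with a holomorphic function. So $\overline\partial\theta_n^1=0$ almost everywhere on $Z_n\supset Z_0\setminus E$. Along our subsequence these derivatives converge weakly in $L^2_{\mathrm{loc}}$ to $\overline\partial\theta$, and (iv) follows.
\end{proof}

\section{Proofs of Theorem~\ref{thm1}(a), Theorem~\ref{thm2} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
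Choose $\varphi$ and a Jordan domain $U'$ as in Lemma~\ref{normal}, and let $R$, $\theta$ and $E$ be given by Lemma~\ref{conj}. For the logarithmic change of variable we use a Jordan domain $U$ with $\overline U\subset U'$. Then there is $a>0$ such that $\re w\ge a$ whenever $\Pi(w)\notin\overline{U'}$.

Let $N$ be the set of $z\in I_R(g)$ for which
\[
\area(E\cap D(z,r))=O(r^{2+\eta})
\]
fails for every $\eta>0$. By Lemmas~\ref{deep} and~\ref{conj}(iv), the expansion \eqref{c1a} holds on $I_R(g)\setminus N$. It remains to show that $\dim N\le\ehd(g)$. We may assume that $\ehd(g)<2$, and we fix $d$ with $\ehd(g)<d<2$.

Consider the rectangles
\begin{align*}
W&=\{w:a\le\re w\le X,\ |\im w|\le\pi\},\\
W^*&=\{w:a/2<\re w<X+1,\ |\im w|<4\}.
\end{align*}
We have $\ell(W^*)=O(\log X)$. Fix $X$ so large that $\ell(W^*)\le X/10$, that $|\Pi(w)|>R$ for $\re w\ge X$, and that Lemma~\ref{series}(a) applies with $Y=X/2$. From now on, constants may depend on $X$.

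Call $P=B(W)$ a \emph{piece} if $B$ is a branch which is defined and $X/2$-high on $W^*$. By Koebe's theorem, $\diam P\asymp|B'(X)|$. So Lemma~\ref{series}(a) yields
\begin{equation}\label{sum}
\sum_{P\subset\Omega}(\diam P)^d<\infty\quad\text{for every bounded set }\Omega.
\end{equation}

Put $\hat E=\Pi^{-1}(E)$. We claim that every $y\in\hat E$ with $\re y>X$ lies in a piece. Suppose that $\re F^j(y)>X$ for $0\le j<n$. Then $g^n(\Pi(y))$ either lies outside $D(0,R)$ or is the first point of the orbit in that disk. In both cases it is outside $\overline{U'}$. So $F^n(y)$ is defined and has real part at least $a$. Since the orbit of $\Pi(y)$ does enter $D(0,R)$, there is a first $n$ with $a\le\re F^n(y)\le X$. The corresponding branch extends to $W^*$ by Lemma~\ref{pull}, and the claim follows.

Let $A$ be the set of $z$ such that $\re F^n(z)\ge X+2$ for all $n\ge0$. If $z\in A$ and $P=B(W)$ is a piece, then $z\notin B(W^*)$. Hence Koebe's theorem gives $\diam P\le C\dist(z,P)$. For $z\in A$ and $r<1$ we conclude that
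\begin{equation}\label{key}
\begin{aligned}
\area(\hat E\cap D(z,r))&\le\sum_{P\cap D(z,r)\ne\emptyset}(\diam P)^2\\
&\le(Cr)^{2-d}\sum_{P\subset D(z,(C+1)r)}(\diam P)^d.
\end{aligned}
\end{equation}

For $\eta>0$, let $A_\eta$ consist of those $z\in A$ for which $\area(\hat E\cap D(z,r))>r^{2+\eta}$ for arbitrarily small $r$. Consider a bounded part of $A_\eta$. By Vitali's covering lemma there are disjoint disks $D(z_i,(C+1)r_i)$, with $z_i\in A_\eta$ and arbitrarily small radii $r_i$ of this kind, whose fivefold enlargements cover that part. By \eqref{key} and \eqref{sum}, the sum $\sum_ir_i^{d+\eta}$ is bounded independently of the size of the radii. Thus $\dim A_\eta\le d+\eta$.

Now let $z\in N$. For each $n$ the map $g^n$ is conformal near $z$, and a point $z'$ near $z$ lies in $E$ if and only if $g^n(z')$ does. Hence $g^n(z)\in\Pi(A_\eta)$ for large $n$. Holomorphic images and preimages do not increase dimension, so $\dim N\le d+\eta$. Letting $\eta\to0$ and $d\to\ehd(g)$ completes the proof.
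\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} and Corollary~\ref{cor}]
Let $f,g\in\cS$ be equivalent. Each $z\in I_R(g)\setminus N$ satisfies, for some integer $m$,
\[
m^{-1}|z'-z|\le|\theta(z')-\theta(z)|\le m|z'-z|\quad\text{for }|z'-z|<1/m.
\]
So $I_R(g)\setminus N$ is a countable union of sets which $\theta$ maps into $I(f)$ in a bi-Lipschitz way. Also, $I(g)=\bigcup_ng^{-n}(I_R(g))$. Therefore $I(g)$ is the union of a set of dimension at most $\ehd(g)$ and countably many bi-Lipschitz images of subsets of $I(f)$. The same holds with $f$ and $g$ interchanged.

Bi-Lipschitz maps between plane sets change any Hausdorff measure by at most a bounded factor, so Corollary~\ref{cor}(a) follows. We also obtain
\[
\dim I(f)\le\max\{\dim I(f_1),\ehd(f)\}\quad\text{for all }f,f_1\in M_g.
\]
Taking the infimum over $f_1$ gives $\dim I(f)\le\max\{d_0,\ehd(f)\}$. The reverse inequality follows from Lemma~\ref{series}(b) and the definition of $d_0$.

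By \eqref{EL}, bounded orbits in $J_R(f)$ lie in $J(f)$ when $R$ is large. Thus $\ehd(f)\le\dim(J(f)\setminus I(f))$. As $I(f)\subset J(f)$, the formula for $\dim J(f)$ follows from that for $\dim I(f)$.

Under the hypotheses of Corollary~\ref{cor}(b) we have $\dim I(g)=d_0$. Apply Lemma~\ref{conj} with $f$ and $g$ interchanged. The conjugacy takes bounded orbits of $f$ near $\infty$ to bounded orbits of $g$ near $\infty$. Astala's theorem \cite{Ast} states that a $K'$-quasiconformal map changes the quantity $1/\dim-1/2$ of a compact set by at most a factor $K'$. Letting $K'\to K$, we find that
\[
\frac1{\ehd(g)}-\frac12\le K\left(\frac1{\ehd(f)}-\frac12\right).
\]
Hence $\ehd(f)\le\dim I(g)=d_0$, and so $\dim I(f)=d_0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm3} and Theorem~\ref{thm1}(b)}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume that $R_1$ is large. Choose a large $R_2\ge\tilde R$ such that $|\theta(z)|>R_2$ implies $|z|>R_1$. By Lemma~\ref{periodic}(a), $g$ has a fixed point $p=\Pi(\hat p)$ of arbitrarily large modulus. Put $\tilde p=\theta(p)$. We choose $p$ so large that the branches given by Lemma~\ref{periodic}(b), for $g$ at $p$ and for $f$ at $\tilde p$, stay outside $\overline{D(0,R_1)}$ and $\overline{D(0,R_2)}$ respectively.

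Let $O$ be the set of iterated preimages of $p$ under $g$ whose whole orbit lies in $\{|z|>R_1\}$. Define $\tilde O$ in the same way, using $\tilde p$, $f$ and $R_2$. By Lemma~\ref{periodic}(b), $p$ is not isolated in $O$. Pulling back, we see that $O$ has no isolated points, and the same is true of $\tilde O$. Lemma~\ref{conj}(iii) shows that $\tilde O\subset\theta(O)$.

\smallskip
\emph{Step 1: a functional equation.}
The points $p$ and $\tilde p$ have the same multiplier $\Lambda$, and $|\Lambda|>1$. Let $L$ and $\tilde L$ be the Koenigs coordinates, so that $L\circ g=\Lambda L$ near $p$ and $\tilde L\circ f=\Lambda\tilde L$ near $\tilde p$, with $L'(p)=\tilde L'(\tilde p)=1$. Let $D$ be a small disk about $p$, and let $g_p^{-1}:D\to D$ be the inverse branch fixing $p$.

Call a branch $B$ of $g^{-m}$ at $p$ a \emph{return} if $B(p)\in O\cap D$. Let $\tilde B$ be the branch of $f^{-m}$ with $\tilde B(\tilde p)=\theta(B(p))$, and put
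\[
\Delta_B=\frac{(L\circ B)'}{L'},\qquad\tilde\Delta_B=\frac{(\tilde L\circ\tilde B)'}{\tilde L'}.
\]
We claim that
\begin{equation}\label{Delta}
\tilde\Delta_B(\theta(x))=\Delta_B(x)\quad\text{for }x\in O\text{ near }p.
\end{equation}

Let $g^n(x)=p$. Let $A$ be the branch of $g^{-n}$ with $A(p)=x$, and $\tilde A$ the branch of $f^{-n}$ with $\tilde A(\tilde p)=\theta(x)$. For large $k$ the map $g_p^{-k}\circ B\circ A$ has a fixed point $p_k$, with $p_k\to p$, and $p_k$ is a periodic point in $J_{R_1}(g)$. In the coordinate $L$ the map $g_p^{-k}$ is multiplication by $\Lambda^{-k}$, so
\[
\Lambda^k(g_p^{-k}\circ B\circ A)'(p_k)\to(L\circ B)'(x)A'(p).
\]
By continuity of $\theta$, the point $\theta(p_k)$ is fixed by the corresponding composition of inverse branches of $f$. The multipliers agree by hypothesis, and hence
\[
(L\circ B)'(x)A'(p)=(\tilde L\circ\tilde B)'(\theta(x))\tilde A'(\tilde p).
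\]
This also holds with the identity in place of $B$. Dividing the two equations gives \eqref{Delta}.

\smallskip
\emph{Step 2: some $\Delta_B$ is not constant.}
Suppose otherwise. Then $L\circ B$ is an affine function of $L$ for every return $B$. Put $\hat L=L\circ\Pi$ near $\hat p$. Let $W$ be a bounded convex domain with $\hat p\in W$ and $\overline W\subset H$. Lemma~\ref{periodic}(b) gives a branch $\hat B$ on $W$, with image close to $\hat p$, which projects to a return. The function $\hat L\circ\hat B$ is univalent on $W$ and is an affine function of $\hat L$ near $\hat p$. Since $W$ is arbitrary, $\hat L$ extends to a univalent function on $H$.

If $W$ also contains $\hat p+2\pi i$, then $w\mapsto\hat B(w+2\pi i)$ projects to a return as well. So $\hat L(w+2\pi i)$ is an affine function of $\hat L(w)$, and $u=\hat L''/\hat L'$ is $2\pi i$-periodic. Univalence gives $|u(w)|\le4/\re w$. Hence $u$ is a power series in $e^{-w}$ without constant term, and therefore
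\begin{equation}\label{flat}
|\hat L'(w)|\asymp1\quad\text{for }\re w\ge1.
\end{equation}

For large $M$ there is a branch $\Phi$ of $F^{-1}$ on the simply connected domain $W_0=\{w:\re w>1,\ |w|>M\}$ whose image lies far to the right. Take $k$ with $\hat p+2\pi ik\in W_0$, and take $W$ so large that it contains $\Phi(\hat p+2\pi ik)$. Then $w\mapsto\hat B(\Phi(w+2\pi ik))$ projects to a return. It follows that $\hat L\circ\Phi$ is an affine function of $\hat L$ near $\hat p+2\pi ik$, and hence on $W_0$. By \eqref{flat}, $|\Phi'|\asymp1$ on $W_0$. This contradicts the estimate $|\Phi'(w)|\le5/\re w$.

\smallskip
\emph{Step 3: analytic continuation.}
Fix a return $B$ for which $\Delta_B$ is not constant. By \eqref{Delta}, $\tilde\Delta_B$ is not constant either. Choose $x_0\in O$ near $p$ such that $\Delta_B'(x_0)\ne0$ and $\tilde\Delta_B'(\theta(x_0))\ne0$. Near $x_0$, the restriction of $\theta$ to $O$ agrees with the conformal map $\tilde\Delta_B^{-1}\circ\Delta_B$. Following the orbit of $x_0$ to $p$, we obtain a conformal germ $\chi$ at $p$ which agrees with $\theta$ on $O$.

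Let $\gamma$ be a path in $\C\setminus S(g)$ starting at $p$. Only finitely many of its infinitely many lifts under $g$ meet a given disk. Choose a lift near $\infty$, lift it by $\Pi$, and apply Lemma~\ref{periodic}(b). We obtain a lift of $\gamma$ under some iterate $g^n$ which lies in the domain of $\chi$, and such that this lift and all intermediate lifts lie in $\{|z|>R_1\}$.

Let $A$ be the corresponding branch of $g^{-n}$, continued along $\gamma$. Then $f^n\circ\chi\circ A$ is holomorphic along $\gamma$. Near every point of $\gamma$ that lies in $O$, the branch $A$ maps $O$ into $O$, so $f^n\circ\chi\circ A$ agrees with $\theta$ on $O$ there. As $O$ has no isolated points, the initial germ is $\chi$, and if $\gamma$ is closed then so is the final germ. Thus $\chi$ extends to a single-valued holomorphic function on $\C\setminus S(g)$ which equals $\theta$ on $O$.

Since $\tilde O\subset\theta(O)$, the same argument applies to $f$, $\tilde O$ and $\theta^{-1}$. It extends the germ $\chi^{-1}$ holomorphically to $\C\setminus S(f)$. By the identity theorem, $\chi$ is injective off a countable closed set, and hence on $\C\setminus S(g)$. As $S(g)$ is finite, $\chi$ is a M\"obius map. It equals $\theta$ on the unbounded set $O$, so it is affine. The equation $\chi\circ g=f\circ\chi$ holds on $O$ and hence everywhere.

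Finally, by Lemma~\ref{transport}, every point of $H$ with large real part is within distance $10$ of a point of $\Pi^{-1}(O)$ whose orbit has large real parts. Pulling such points back along an orbit, we see that $J_{R'}(g)\subset\overline O$ for large $R'$. So $\theta=\chi$ on $J_{R'}(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Suppose that the first alternative does not hold. By Theorem~\ref{thm3} there are periodic points $p_j$ of $g$, whose cycles tend to $\infty$, such that the multiplier $\Lambda_j$ of $p_j$ differs from the multiplier $\tilde\Lambda_j$ of $\theta(p_j)$. Here both multipliers are taken for the period $m_j'$ of $p_j$. We may assume that all these cycles are as close to $\infty$ as we wish. Write
\[
q(y,w)=\frac{\theta(y)-\theta(w)}{y-w},
\]
and let $\eps>0$ be small, independently of $j$.

Fix $j$. Lemma~\ref{periodic}(b) gives points $y_k\in J_R(g)\setminus\{p_j\}$ with $y_k\to p_j$ and $g^{m_j'}(y_{k+1})=y_k$. Then
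\[
\frac{q(y_k,p_j)}{q(y_{k+1},p_j)}\to\frac{\tilde\Lambda_j}{\Lambda_j}\ne1.
\]
Some power of $\tilde\Lambda_j/\Lambda_j$ is at distance greater than $\frac12$ from $1$. Hence there are two points $y,y'$ of this sequence and a neighbourhood $V_j$ of $p_j$ such that
\begin{equation}\label{osc}
\left|\frac{q(y,w)}{q(y',w)}-1\right|>\frac12\quad\text{for }w\in V_j.
\end{equation}
We can also arrange that $y/w$, $y'/w$, $\theta(y)/\theta(w)$ and $\theta(y')/\theta(w)$ are within $\eps$ of $1$ for $w\in V_j$.

Let $0<d<\ehd(g)$. By Lemma~\ref{series}(b), $d$ is admissible. Apply Lemma~\ref{cantor} with all $Y_j$ large and with the following choice of $C_j$. First map $Q_{j+1}$ into a small neighbourhood of a lift of $p_j$, by Lemma~\ref{periodic}(b). Then map this neighbourhood into $Q_j$, by Lemma~\ref{transport}. We obtain a set $\Pi(\Gamma)\subset I_R(g)$ of dimension at least $d$ such that the orbit of each of its points visits every $V_j$.

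Let $z\in\Pi(\Gamma)$ and $w=g^n(z)\in V_j$. Let $A$ and $\tilde A$ be the branches of $g^{-n}$ and $f^{-n}$ with $A(w)=z$ and $\tilde A(\theta(w))=\theta(z)$. By Lemma~\ref{pull} they are univalent on $D(w,|w|/2)$ and $D(\theta(w),|\theta(w)|/2)$ respectively, and each inverse step contracts the metric $|d\zeta|/|\zeta|$. If $\eps$ is small compared with $\delta$, we may therefore apply Lemma~\ref{conj}(ii) $n$ times. This gives $\theta(A(y))=\tilde A(\theta(y))$, and by Koebe's theorem
\[
q(A(y),z)=(1+O(\eps))\,\frac{\tilde A'(\theta(w))}{A'(w)}\,q(y,w),
\]
with an absolute implied constant. The same holds for $y'$. For small $\eps$ we deduce from \eqref{osc} that
\[
\left|\frac{q(A(y),z)}{q(A(y'),z)}-1\right|>\frac14.
\]
As $j\to\infty$, the points $A(y)$ and $A(y')$ tend to $z$. So $\theta$ is not conformal at $z$.

The set of points of $I_R(g)$ at which $\theta$ is not conformal thus has dimension at least $d$, for every $d<\ehd(g)$. By part (a), its dimension is exactly $\ehd(g)$.
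\end{proof}

\section{Concluding remarks}

1. In the proof of Theorem~\ref{thm1}(a), the finiteness of $S(g)$ was used only in Lemma~\ref{normal}. So Theorem~\ref{thm1}(a) and Corollary~\ref{cor}(a) also hold for affinely equivalent functions in $\cB$. Above the eventual hyperbolic dimension, this refines the invariance theorem of Rempe and Stallard \cite{RS} from Hausdorff dimension to Hausdorff measures.

2. The argument for Theorem~\ref{thm2} applies to subsets of the escaping set. If $A\subset I_R(g)$ and $\dim A>\ehd(g)$, then $\dim\theta(A)\ge\dim A$. Since $\log|\theta(z)|\asymp\log|z|$, lower bounds for the dimension of sets defined by rates of escape can be transferred across $M_g$. An example is the set of points with $\frac1n\log\log|g^n(z)|\to\infty$, which is the set used in \cite{BKS}.

3. The number $d_0$ depends only on the topological type of $g$, and the theorem of \cite{BKS} gives $d_0\ge1+1/q$ under the growth condition \eqref{growth}. It would be interesting to compute $d_0$ directly from the line complex of $g$. We have not studied here how the other term, $\ehd$, varies over $M_g$. In the class $\cB$ it is known not to be a quasiconformal invariant \cite{DR}.

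\begin{thebibliography}{99}
\bibitem{AB} S.~Albrecht and C.~J.~Bishop, Speiser class Julia sets with dimension near one, \emph{J. Anal. Math.} 141 (2020), 49--98.
\bibitem{AC} M.~Aspenberg and W.~Cui, Hausdorff dimension of escaping sets of meromorphic functions, \emph{Trans. Amer. Math. Soc.} 374 (2021), 6145--6178.
\bibitem{Ast} K.~Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994), 37--60.
\bibitem{Bar} K.~Bara\'nski, Hausdorff dimension of hairs and ends for entire maps of finite order, \emph{Math. Proc. Cambridge Philos. Soc.} 145 (2008), 719--737.
\bibitem{BKS} W.~Bergweiler, B.~Karpi\'nska and G.~M.~Stallard, The growth rate of an entire function and the Hausdorff dimension of its Julia set, \emph{J. London Math. Soc.} (2) 80 (2009), 680--698.
\bibitem{Bis} C.~J.~Bishop, The order conjecture fails in $\cS$, \emph{J. Anal. Math.} 127 (2015), 283--302.
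\bibitem{BJ} C.~J.~Bishop and P.~W.~Jones, Compact deformations of Fuchsian groups, \emph{J. Anal. Math.} 87 (2002), 5--36.
\bibitem{DR} A.~DeZotti and L.~Rempe-Gillen, Eventual hyperbolic dimension of entire functions and Poincar\'e functions of polynomials, arXiv:2001.06353.
\bibitem{EL} A.~E.~Eremenko and M.~Yu.~Lyubich, Dynamical properties of some classes of entire functions, \emph{Ann. Inst. Fourier} 42 (1992), 989--1020.
\bibitem{FS} Y.~Fu and W.~Su, Hausdorff dimension of escaping sets of transcendental entire functions in the Speiser class, arXiv:2611.11385.
\bibitem{LV} O.~Lehto and K.~I.~Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.
\bibitem{McM87} C.~T.~McMullen, Area and Hausdorff dimension of Julia sets of entire functions, \emph{Trans. Amer. Math. Soc.} 300 (1987), 329--342.
\bibitem{McM96} C.~T.~McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Stud. 142, Princeton Univ. Press, 1996.
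\bibitem{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge Univ. Press, 2010.
\bibitem{Rem} L.~Rempe, Rigidity of escaping dynamics for transcendental entire functions, \emph{Acta Math.} 203 (2009), 235--267.
\bibitem{Rem2} L.~Rempe, Hyperbolic dimension and radial Julia sets of transcendental functions, \emph{Proc. Amer. Math. Soc.} 137 (2009), 1411--1420.
\bibitem{RS} L.~Rempe and G.~M.~Stallard, Hausdorff dimensions of escaping sets of transcendental entire functions, \emph{Proc. Amer. Math. Soc.} 138 (2010), 1657--1665.
\bibitem{Sch} H.~Schubert, \emph{\"Uber die Hausdorff-Dimension der Juliamenge von Funktionen endlicher Ordnung}, Dissertation, Kiel, 2007.
\bibitem{Slo} Z.~S\l odkowski, Holomorphic motions and polynomial hulls, \emph{Proc. Amer. Math. Soc.} 111 (1991), 347--355.
\bibitem{Sul} D.~Sullivan, Quasiconformal homeomorphisms in dynamics, topology, and geometry, \emph{Proc. Internat. Congress Math. (Berkeley, 1986)}, Amer. Math. Soc., 1987, 1216--1228.
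\end{thebibliography}
\end{document}
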